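\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\IHT}{\operatorname{IHT}}

\title{Quantized compressed sensing at the entropy rate, and sparse recovery from $O(k)$ finite-precision measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

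\begin{abstract}
We ask how many bits, and how many measurements, are needed to recover \emph{every} $k$-sparse vector in $\R^n$ in polynomial time. First, we construct a one-bit scheme, made of non-adaptive measurements, fixed comparators and distributed noise shaping, that recovers all $k$-sparse vectors in the unit ball to accuracy $\eta$ from
\[
(1+\varepsilon)\,k\log_2(1/\eta)+O\big(\varepsilon^{-2}k\log(n/k)\big)
\]
bits. This matches the metric entropy of the class up to a constant for all $n$, $k$ and $\eta\le1/4$, and up to a factor $1+o(1)$ at high resolution. Earlier exponentially accurate schemes use the product of the two logarithms where we use their sum.

Second, we show that $O(k)$ linear measurements suffice for uniform polynomial-time recovery with noise amplified by at most $n^{O(\log^2(n/k))}$. Each measurement thus needs only polylogarithmically many extra bits, whereas Prony's method needs on the order of $k\log(n/k)$. Consequently, an ordinary stable noise-shaping quantizer attains the error $2^{-cm/k}$ from $m$ bits, with no logarithmic loss in the exponent, once $m\gtrsim k\log^3n$.
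\end{abstract}

\section{Introduction}
A compressive acquisition system forms linear measurements $y=Ax$ of an unknown vector $x\in\R^n$ and converts them to bits. An encoder with direct access to a sparse $x$ would instead write down the positions and the rounded values of its nonzero entries. A basic question in quantized compressed sensing is how many more bits the first system needs than the second, when its quantizer must be simple and its decoder efficient \cite{GFR,BJKS,HS}. We show that the loss is at most a constant factor, and that it disappears at high resolution.

\subsection{A brief introduction to sparse recovery}
Let $\Sigma_k^n$ be the set of vectors with at most $k$ nonzero entries, and put
\[
L:=\log(en/k).
\]
There are two classical ways to recover all of $\Sigma_k^n$ in polynomial time (see \cite{FR}). With $O(kL)$ random measurements, $\ell_1$-minimization succeeds and amplifies noise by a constant. This number of measurements is necessary for that decoder, even without noise. With only $2k$ consecutive Fourier coefficients, Prony's method succeeds, but on clustered supports these measurements amplify noise by $(n/k)^{\Omega(k)}$ \cite{DN}.

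Gaussian matrices with $O(k)$ rows are far better conditioned, but no polynomial-time decoder is known for them. Efficient decoders with $O(k)$ or nearly $O(k)$ measurements are known when one asks only for success with high probability on each fixed signal \cite{BJCC,PW}. Here we require one matrix to work for all signals.

\subsection{A brief introduction to the rate-distortion problem}
Describing the vectors of $\Sigma_k^n\cap B_2^n$ to accuracy $\eta$ takes on the order of
\begin{equation}\label{eq:sum}
k\big(L+\log(1/\eta)\big)
\end{equation}
bits; see Section \ref{sec:entropy}. In particular, the error from $m$ bits cannot decay faster than $2^{-m/k}$.

Exponential error decay with tractable decoders was obtained by Chou \cite{Chou} through distributed noise shaping, by Baraniuk et al.\ \cite{BFNPW} through adaptive thresholds, and by Saab, Wang and Y{\i}lmaz \cite{SWY} through encoded $\Sigma\Delta$ quantization. Huynh and Saab \cite{HS}, whose work is our starting point, extended it to bounded orthogonal and partial circulant ensembles, with error $2^{-cm/(k\log^4n)}$. They take the entropy bound as the benchmark for practical schemes. When the support is known, Chou and G\"unt\"urk \cite{CG} nearly reach this benchmark. When it is unknown, the available methods have the following drawbacks.
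\begin{itemize}
\item[] {\bf Drawback (i):} The schemes of \cite{Chou,BFNPW,SWY,HS} spend at least on the order of $kL$ bits for each bit of accuracy. They need $kL\log(1/\eta)$ bits in place of \eqref{eq:sum}. Better restricted isometry estimates cannot repair this, since restricted isometries have $\Omega(kL)$ rows.
\item[] {\bf Drawback (ii):} The known ways around (i) give up something else. Boufounos' non-monotone quantizer \cite{Bou} has no known efficient decoder at the rate \eqref{eq:sum}, and the scheme of \cite{BJCC} is not uniform in the signal. Prony's method has an overhead of at least $k^2$ bits. Locating the support first from sign measurements \cite{FGM,MP} has an overhead of at least $k^{3/2}$ bits.
\end{itemize}
Our schemes have neither drawback.

\subsection{Notation}
Throughout, $1\le k\le n/2$, and $C,c,C_0,C_1$ are positive absolute constants. We write $a\lesssim b$ for $a\le Cb$. The unit Euclidean ball is $B_2^n$, and $\sigma_k(x)_1=\min_{z\in\Sigma_k^n}\|x-z\|_1$. The vector $x_S$ agrees with $x$ on $S$ and vanishes elsewhere, and $\R^S$ is the space of vectors supported on $S$. We set $\sign(0)=1$.

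\subsection{Roadmap}
Section \ref{sec:contributions} describes the two algorithms and their guarantees. Sections \ref{sec:tools} and \ref{sec:quant} collect tools and background. The main theorems are proved in Sections \ref{sec:onebit} and \ref{sec:linear}. Section \ref{sec:transform} establishes the properties of the transform behind the second theorem, and Section \ref{sec:technical} contains the remaining proofs.

\section{Contributions}\label{sec:contributions}

\subsection{Contributions related to one-bit quantization}
Algorithm \ref{alg:onebit} uses a sparse $0/1$ matrix $E$ with $O(\varepsilon^{-2}kL)$ rows and a matrix $B$ with at most $(1+\varepsilon)k$ rows. We write $\Gamma(i)$ for the support of column $i$ of $E$. The quantizer treats each measurement separately and does not use the matrices. We show that, simultaneously for all $x\in\Sigma_k^n\cap B_2^n$,
\[
\|x-\hat x\|_2\le (en/k)^{C/\varepsilon^2}\,2^{-m/((1+\varepsilon)k)},
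\]
where $m$ counts every bit that the quantizer produces. No further compression is applied.

\begin{algorithm}[tb]
\caption{One-bit compressed sensing at the entropy rate}\label{alg:onebit}
\begin{algorithmic}[1]
\REQUIRE $E,B,\gamma,\tau,\rho,\lambda$ from Construction \ref{con:onebit}; measurements $y=Ex+e$ and $y'=Bx/\rho+e'$.
\STATE (Quantize) Record $R_0=\{j:|y_j|>\tau\}$ and $J=\{j:|y'_j|\le2\}$, using two bits per measurement.
\STATE (Quantize) Encode each $y'_j$ with $\lambda$ bits as in \eqref{eq:binary}. These determine a number $\hat y_j$.
\STATE (Locate) Set $\Lambda=\emptyset$ and $R=R_0$. While some $i\notin\Lambda$ has $|\Gamma(i)\setminus R|\le4\gamma|\Gamma(i)|$, add $i$ to $\Lambda$ and $\Gamma(i)$ to $R$.
\STATE (Estimate) Return $\hat x=\arg\min_{z\in\R^\Lambda}\|(Bz-\rho\hat y)_J\|_2$.
\end{algorithmic}
\end{algorithm}

\subsection{Contributions related to recovery from $O(k)$ linear measurements}
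The comparators in Algorithm \ref{alg:onebit} are deliberately saturated, and $\tau$ is tuned to the target accuracy. Our second result needs neither feature. We construct a matrix $A=GT$ with $O(k)$ rows and bounded columns for which Algorithm \ref{alg:linear} runs in polynomial time and gives, up to a prescribed numerical error,
\[
\|x-\hat x\|_2\le n^{CL^2}\big(\|y-Ax\|_2+\sigma_k(x)_1\big)\qquad\text{for all }x\text{ and }y.
\]
To our knowledge, this is the first uniform polynomial-time guarantee from $O(k)$ measurements of polylogarithmic precision. With the distributed noise-shaping quantizer used in \cite{HS}, it yields
\[
m\gtrsim kL^2\log n\quad\implies\quad\|x-\hat x\|_2\le2^{-cm/k}\quad\text{for all }x\in\Sigma_k^n\cap B_2^n.
\]
Both results use matrices designed for the sparsity basis. We make no such claim for Gaussian or Fourier measurements alone.

\begin{algorithm}[tb]
\caption{Sparse recovery from $O(k)$ measurements}\label{alg:linear}
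\begin{algorithmic}[1]
\REQUIRE $A=GT$ from Construction \ref{con:linear}; data $y\ne0$; a precision parameter $b$; the routines $\IHT$ (Lemma \ref{lem:iht}) and $\Fit$ (Theorem \ref{thm:transform}).
\STATE Set $z_0=0$ and $M_t=2^{2-t}\|y\|_1$ for $0\le t\le b$.
\FOR{$t=0,\dots,b-1$}
\STATE Let $w$ be $Tz_t+\IHT(y-Az_t)$, rounded entrywise to the nearest multiple of $M_t/n^2$.
\STATE Set $z_{t+1}=\Fit(w,2M_t/n^2)$.
\ENDFOR
\STATE Return the iterate $\hat x\in\{z_0,\dots,z_b\}$ that minimizes $\|y-A\hat x\|_2$.
\end{algorithmic}
\end{algorithm}

\subsection{Technical considerations}
The first scheme rests on the observation that a measurement found to be nearly zero is known to high precision at a cost of two bits. The difficulty is that large entries of $x$ can cancel and hide from such tests. Step 3 of Algorithm \ref{alg:onebit} finds them. It is Viderman's procedure for expander codes \cite{Vid}, which we analyze over the reals, with noise, using the collision count of Berinde et al.\ \cite{BGIKS}. Estimating $x$ on a superset of its support was proposed for sign measurements in \cite{FGM}. Discarding saturated measurements goes back to \cite{LBDB}, and Lemma \ref{lem:gauss} is an erasure-robustness estimate in the spirit of \cite{FM}.

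The second scheme rests on a weighted transform $T$ that records low-order moments of $x$ on dyadic intervals. A $k$-sparse vector has $e^{\Theta(kL)}$ possible supports. We show that $Tx$ is nevertheless concentrated on one of only $e^{O(k)}$ sets, which are subtrees of size $O(k)$. Model-based compressed sensing \cite{BCDH} then estimates $Tx$ from $O(k)$ measurements. Indyk and Price \cite{IP} used a weighted pyramid of sums in a related way, for nonnegative signals and the earth mover distance. For signed vectors, sums can cancel, and we need the higher moments. We also need to turn an estimate of $Tx$ back into a sparse vector. For this we combine Prony's method with proxy sources, in the spirit of multipole methods \cite{GR}.

\section{Definitions and Tools}\label{sec:tools}

\subsection{Expanders}
\begin{definition}
Let $E\in\{0,1\}^{m_0\times n}$ have $D$ ones in each column, and put $\Gamma(S)=\bigcup_{i\in S}\Gamma(i)$. We call $E$ a \emph{$(2k,\gamma)$-expander} if $|\Gamma(S)|\ge(1-\gamma)D|S|$ whenever $|S|\le2k$.
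\end{definition}

The next fact is standard (see, e.g., \cite{BGIKS}). We recall its proof in Section \ref{sec:technical}.

\begin{lemma}\label{lem:expander}
Let $\gamma\in(0,1)$, $D=\lceil(L+5)/\gamma\rceil$ and $W=\lceil2e^2k/\gamma\rceil$. Divide $m_0=DW$ rows into $D$ groups of size $W$. In every column, place a one in an independent, uniformly random row of each group. With probability at least $0.99$ the result is a $(2k,\gamma)$-expander.
\end{lemma}

\subsection{Interpolation tools}
Put $\xi_i=i/n$ and define the moments $\mu_a(x)=\sum_{i=1}^nx_i\xi_i^a$ for $a\ge0$. Note that $|\mu_a(x)|\le\|x\|_1$. For a polynomial $P$, let $\|P\|_1$ be the $\ell_1$ norm of its coefficients.

\begin{lemma}\label{lem:lagrange}
Let $Z\subset[n]$ have $\ell\ge1$ elements. The moments $\mu_0,\dots,\mu_{\ell-1}$ of a vector in $\R^Z$ can be prescribed arbitrarily. Moreover, for $x\in\R^Z$ and $\deg P<\ell$,
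\[
\|x\|_1\le(2n)^\ell\max_{a<\ell}|\mu_a(x)|,\qquad\|P\|_1\le(2n)^\ell\max_{i\in Z}|P(\xi_i)|.
\]
\end{lemma}
\begin{proof}
The Lagrange polynomials $P_i(\xi)=\prod_{j\in Z\setminus\{i\}}(\xi-\xi_j)/(\xi_i-\xi_j)$ satisfy $\|P_i\|_1\le(2n)^{\ell-1}$. The two bounds follow from $x_i=\sum_jx_jP_i(\xi_j)$ and $P=\sum_iP(\xi_i)P_i$, since $\ell\le n$. The first bound shows that the moment map $\R^Z\to\R^\ell$ is injective, hence onto.
\end{proof}

\subsection{Tools from probability}
We use four standard estimates. For (P1) and (P4) see \cite[Chapter 9]{FR}, and for (P3) see \cite[Proposition 2.1]{RV}. Estimate (P2) follows by bounding the Gaussian density by its maximum.
\begin{itemize}
\item[(P1)] A $p\times s$ standard Gaussian matrix has norm larger than $\sqrt p+\sqrt s+a$ with probability at most $e^{-a^2/2}$.
\item[(P2)] A standard Gaussian vector $g\in\R^d$ satisfies $\PP(\|g\|_2\le a\sqrt d)\le(a\sqrt e)^d$.
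\item[(P3)] The unit sphere of $\R^s$ has an $a$-net with at most $2s(1+2/a)^{s-1}$ points.
\item[(P4)] A $p\times d$ matrix $G$ with independent uniform $\pm1/\sqrt p$ entries satisfies $\|G^TG-I\|\le1/4$ with probability at least $1-2e^{Cd-cp}$.
\end{itemize}

\section{Quantization: Background and preliminaries}\label{sec:quant}

\subsection{The entropy bound}\label{sec:entropy}
Suppose that $m$ bits, produced in any manner, determine every $x\in\Sigma_k^n\cap B_2^n$ to accuracy $\eta\le1/4$. Comparing volumes in one coordinate subspace gives the first inequality in
\begin{equation}\label{eq:lower}
m\ge k\log_2(1/\eta),\qquad m\gtrsim k\big(L+\log(1/\eta)\big).
\end{equation}
There are also at least $(n/4k)^{k/2}$ subsets of size $k$ whose pairwise intersections have fewer than $k/2$ elements \cite[Lemma 10.12]{FR}. Their normalized indicators are at distance more than $1$ from each other, so $m\ge\frac k2\log_2(n/4k)$. Together with the first inequality, this gives the second.

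\subsection{Comparators and distributed noise shaping}
The two bits $\sign(\tau-y)$ and $\sign(\tau+y)$ determine whether $|y|\le\tau$. This is how Step 1 of Algorithm \ref{alg:onebit} is carried out.

Distributed noise shaping \cite{Chou,CG,HS} with parameter $\beta\in(1,2]$ acts on each block $(y_1,\dots,y_\lambda)$ of inputs by
\begin{equation}\label{eq:beta}
u_0=0,\qquad q_j=\sign(\beta u_{j-1}+y_j),\qquad u_j=\beta u_{j-1}+y_j-q_j.
\end{equation}
If $|\beta u_{j-1}+y_j|\le2$ then $|u_j|\le1$. Hence, when $|y_1|\le2$ and $|y_j|\le2-\beta$ for $j\ge2$, induction and telescoping give
\begin{equation}\label{eq:telescope}
\Big|\sum_{j=1}^\lambda\beta^{-j}(y_j-q_j)\Big|=\beta^{-\lambda}|u_\lambda|\le\beta^{-\lambda}.
\end{equation}
The input $(y,0,\dots,0)$ gives the beta encoder of \cite{DDGV}. For $\beta=2$ and $|y|\le2$ we obtain
\begin{equation}\label{eq:binary}
|y-\hat y|\le2^{1-\lambda},\qquad\text{where }\hat y=\sum_{j=1}^\lambda2^{1-j}q_j.
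\end{equation}

\section{Main results on one-bit compressed sensing}\label{sec:onebit}

\begin{construction}\label{con:onebit}
Fix $\varepsilon,\eta\in(0,1)$. Let $C_1$ be the constant of Lemma \ref{lem:gauss} below, and let $C_0$ be sufficiently large. Put
\begin{gather*}
\gamma=\varepsilon/10,\qquad s=\lfloor(1+4\gamma)k\rfloor,\qquad t=\lfloor\gamma k\rfloor,\qquad p=s+2t,\qquad K=C_1\sqrt L,\\
\nu=\eta\,e^{-C_0L/\varepsilon},\qquad\tau=\frac{2\nu}{\gamma k},\qquad\rho=\frac{2K}{\sqrt\gamma},\qquad\lambda=\lceil\log_2(2/\nu)\rceil.
\end{gather*}
\begin{enumerate}
\item Draw $E$ as in Lemma \ref{lem:expander}.
\item Fix any real matrix $\Psi$ with $\frac12\|z\|_2\le\|\Psi z\|_2\le2\|z\|_2$ on $\Sigma_{2k}^n$, for instance the identity.
\item Let $B=G_0\Psi$, where $G_0$ is a standard Gaussian matrix with $p$ rows.
\end{enumerate}
\end{construction}

\begin{theorem}[{\bf One-bit compressed sensing at the entropy rate}]\label{thm:onebit}
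Algorithm \ref{alg:onebit} produces
\[
m\le(1+\varepsilon)\,k\log_2(1/\eta)+C\varepsilon^{-2}k\log(en/k)
\]
bits. With probability at least $0.98$ on the draw of $E$ and $B$, its output satisfies $\|x-\hat x\|_2\le\eta$ simultaneously for all $x\in B_2^n$ with $\sigma_k(x)_1\le\nu$ and all noise vectors with $\|e\|_\infty,\|e'\|_\infty\le\nu/k$.
\end{theorem}

By \eqref{eq:lower}, the bound for a fixed $\varepsilon$ is optimal up to a constant whenever $\eta\le1/4$. If $\log(1/\eta)/L\to\infty$, the choice $\varepsilon=(L/\log(1/\eta))^{1/3}$ makes it optimal up to a factor $1+o(1)$. The proof uses one lemma for each decoding step.

\begin{lemma}[Locating the support]\label{lem:locate}
Let $E$ be a $(2k,\gamma)$-expander with $0<\gamma\le1/10$. Let $\nu\ge0$ and $\tau=2\nu/(\gamma k)$. If $\sigma_k(x)_1\le\nu$ and $\|e\|_\infty\le\nu/k$, then Step 3 of Algorithm \ref{alg:onebit} returns a set with
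\[
|\Lambda|\le(1+4\gamma)k\qquad\text{and}\qquad\|x_{\Lambda^c}\|_1\le2\nu/\gamma^2.
\]
\end{lemma}
\begin{proof}
Choose $S$ with $|S|=k$ and $\|x_{S^c}\|_1\le\nu$, so that $\|Ex_{S^c}\|_1\le D\nu$. Every $j\in R_0\setminus\Gamma(S)$ has $|(Ex_{S^c})_j|>\tau-\nu/k\ge\nu/(\gamma k)$. Therefore $|R_0\setminus\Gamma(S)|\le\gamma Dk$.

Consider $F=\Lambda\setminus S$ at any time during the loop. When an element of $F$ was added, all but at most $4\gamma D$ of its neighbors lay in $R_0$, in $\Gamma(S)$, or among the neighbors of earlier elements of $F$. As long as $|F|\le k$, expansion gives
\[
(1-\gamma)D(k+|F|)\le|\Gamma(S\cup F)|\le Dk+\gamma Dk+4\gamma D|F|.
\]
Thus $|F|\le2\gamma k/(1-5\gamma)\le4\gamma k<k$. Since $F$ grows one element at a time, this holds throughout the loop. The first claim follows.

Now let $\Lambda$ and $R$ have their final values, and put $X=S\setminus\Lambda$. Each $i\in X$ has more than $4\gamma D$ neighbors outside $R$. Order $X$ by decreasing $|x_i|$. Give each edge $(i,j)$, with $i\in X$ and $j\in\Gamma(i)$, the weight $|x_i|$. Call it a \emph{collision} if $j$ is also a neighbor of an earlier element of $X$. By expansion, the first $r$ elements of $X$ have at most $\gamma Dr$ collisions, for every $r$. Summation by parts shows that the collisions have total weight at most $\gamma D\|x_X\|_1$.

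For each row $j$, the quantity $|(Ex_X)_j|$ is at least the weight of all edges at $j$ minus twice the weight of the collisions at $j$. Hence
\begin{equation}\label{eq:hidden}
\sum_{j\in\Gamma(X)\setminus R}|(Ex_X)_j|\ge4\gamma D\|x_X\|_1-2\gamma D\|x_X\|_1=2\gamma D\|x_X\|_1.
\end{equation}
A row $j\notin R$ has no neighbor in $\Lambda$, so $(Ex_X)_j=y_j-e_j-(Ex_{S^c})_j$. It also has $|y_j|\le\tau$. The left side of \eqref{eq:hidden} is therefore at most $Dk(\tau+\nu/k)+D\nu=2D\nu(1+\gamma)/\gamma$. We conclude that
\[
\|x_{\Lambda^c}\|_1\le\|x_X\|_1+\nu\le\nu(1+\gamma+\gamma^2)/\gamma^2\le2\nu/\gamma^2.\qedhere
\]
\end{proof}

The set $\Lambda$ depends on $x$, so the estimation step must be controlled on all supports at once. The following lemma is proved in Section \ref{sec:technical}.

\begin{lemma}[Conditioning on all supports]\label{lem:gauss}
There is an absolute constant $C_1$ such that, with $\kappa=e^{-C_1L/\gamma}$ and with probability at least $0.99$,
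\[
\kappa\sqrt k\,\|z\|_2\le\|(Bz)_J\|_2\le\|Bz\|_2\le K\sqrt k\,\|z\|_2
\]
for all $z\in\Sigma_s^n$ and all $J\subset[p]$ with $|J|\ge p-t$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:onebit}]
The number of bits is $2m_0+p(\lambda+2)$. Here $m_0\lesssim\varepsilon^{-2}kL$, $p\le(1+\varepsilon)k$ and $\lambda+2\le\log_2(1/\eta)+CL/\varepsilon$. This gives the bound on $m$.

Assume the conclusions of Lemmas \ref{lem:expander} and \ref{lem:gauss}. The columns of $B$ have norm at most $K\sqrt k$, so $\|Bv\|_2\le K\sqrt k\|v\|_1$ for every $v$. Splitting off the $k$ largest entries of $x$ gives $\|Bx\|_2\le2K\sqrt k$. At most $\gamma k$ entries of $Bx/\rho$ can therefore exceed $1$ in modulus. All other indices belong to $J$, so $|J|\ge p-t$. For $j\in J$, \eqref{eq:binary} gives $|\hat y_j-(Bx)_j/\rho|\le2\nu$.

By Lemma \ref{lem:locate}, $|\Lambda|\le s$ and
\[
\|(\rho\hat y-Bx_\Lambda)_J\|_2\le2\rho\nu\sqrt p+K\sqrt k\,\|x_{\Lambda^c}\|_1\le8K\sqrt k\,\nu/\gamma^2.
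\]
The vector $(B(\hat x-x_\Lambda))_J$ is an orthogonal projection of the vector on the left. Lemma \ref{lem:gauss} now yields
\[
\|\hat x-x\|_2\le\frac{8K\nu}{\kappa\gamma^2}+\frac{2\nu}{\gamma^2}\le e^{C_0L/\varepsilon}\nu=\eta,
\]
provided $C_0$ is large enough.
\end{proof}

\begin{remark}(Fast transforms)
Fix $\varepsilon$. The matrix $E$ has $O(nL)$ nonzero entries, and Step 3 takes $O(nL)$ operations if one keeps a counter for each column. Step 4 is a least squares problem of size $O(k)$. By a theorem of Burstein, Iosevich and Krause \cite{BIK}, after padding $n$ to a power of two we may take $\Psi$ to consist of $O(kL\log(2k))$ rescaled random rows of the Hadamard matrix. All measurements are then computed in $O(n\log n+k^2\log^2n)$ operations.
\end{remark}

\begin{remark}(Support recovery from signs)
Take $\nu=0$ in Lemma \ref{lem:locate}. Then the $O(\varepsilon^{-2}kL)$ signs of $Ex$ and $-Ex$ determine, for every $x\in\Sigma_k^n$, a set of at most $(1+\varepsilon)k$ indices containing $\supp x$. For signals of unrestricted dynamic range, the bounds in \cite{FGM,MP} grow like $k^{3/2}$.
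\end{remark}

\begin{remark}(The role of saturation)\label{rem:saturation}
An analysis based only on a stable noise-shaping relation cannot reach the exponent $m/k$. Such a relation says that $\|\Phi x-\Q(\Phi x)\|\le1$ in some norm on $\R^m$. Suppose it holds on a $2k$-dimensional coordinate unit ball. By volume, two points $v,v'$ of that ball have the same bits and satisfy $\|v-v'\|_2\ge\frac122^{-m/(2k)}$. Write $(v-v')/2=x-x'$ with $x,x'\in\Sigma_k^n\cap B_2^n$. Both $\Phi x$ and $\Phi x'$ are within distance $2$ of $\Q(\Phi x)$. So an error bound valid whenever $\|\Phi x-q\|\le2$ is at least $\frac182^{-m/(2k)}$.
\end{remark}

\section{Main results on recovery from $O(k)$ linear measurements}\label{sec:linear}
By appending zero coordinates, we may assume in this section and the next that $n=k2^h$ with $5\le h\lesssim L$. Divide $[n]$ into $k$ intervals of length $2^h$, called \emph{roots}, and bisect repeatedly. We call the resulting intervals \emph{cells}. The depth $j(I)$ of a cell ranges from $0$ for roots to $h$ for singletons.

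\begin{construction}\label{con:linear}
Put $\theta=(2n)^{-4}$ and $\omega_I=\theta^{4h\,j(I)}$.
\begin{enumerate}
\item Define $T:\R^n\to\R^N$ by
\[
(Tx)_{I,a}=\omega_I\,\theta^a\,\mu_a(x_I),\qquad I\text{ a cell},\quad0\le a<2h.
\]
Here $N\le4hn\le n^2$.
\item Let $G$ be a $p\times N$ matrix with independent uniform $\pm1/\sqrt p$ entries. Here $p$ is the least perfect square exceeding $Ck$, for a large constant $C$.
\item Let $A=GT$.
\end{enumerate}
\end{construction}

The entries of $A$ are rationals with $O(L^2\log n)$ bits. Its columns have Euclidean norm at most $1/(1-\theta)\le2$. Also, $\|G\|\le\sqrt N\le n$.

We arrange the indices $(I,a)$ in a forest. The parent of $(I,a)$ is $(I,a-1)$ if $a\ge1$. The parent of $(I,0)$ is $(I^+,0)$, where $I^+$ is the parent cell of $I$, if there is one. This forest has $k$ roots, and each vertex has at most three children. A \emph{subforest} is a set of indices closed under taking parents. The next lemma is a form of model-based iterative hard thresholding \cite{BCDH}. Its proof is in Section \ref{sec:technical}.

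\begin{lemma}\label{lem:iht}
There is a polynomial-time map $\IHT:\mathbb Q^p\to\mathbb Q^N$ with the following property. With probability at least $0.99$, every $v$ supported on a subforest of size at most $81k$, and every $f$, satisfy
\[
\|Gv\|_2\ge\tfrac34\|v\|_2\qquad\text{and}\qquad\|\IHT(f)-v\|_2\le\theta\|v\|_2+5\|f-Gv\|_2.
\]
\end{lemma}

\begin{theorem}[{\bf Recovery from $O(k)$ finite-precision measurements}]\label{thm:linear}
The matrix $A$ has $p\le Ck$ rows. Algorithm \ref{alg:linear} runs in time polynomial in $n$, $b$ and the bit length of $y\in\mathbb Q^p$. With probability at least $0.99$ on the draw of $G$, for all $x\in\R^n$ and all $y$ and $b$,
\[
\|x-\hat x\|_2\le n^{C\log^2(en/k)}\Big(\|y-Ax\|_2+\sigma_k(x)_1+2^{-b}\|y\|_2\Big).
\]
For $y=0$ we take $\hat x=0$.
\end{theorem}

\begin{proof}
We combine Lemma \ref{lem:iht} with our main technical result, Theorem \ref{thm:transform}. Since the columns of $A$ are bounded, we may move the tail of $x$ into the noise and assume that $x\in\Sigma_k^n$. Put $\zeta=\|y-Ax\|_2$.

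Let $d\in\Sigma_{8k}^n$ and $\|Td\|_\infty\le M$. By Theorem \ref{thm:transform}(a), $Td=v+v'$, where $v$ is the restriction of $Td$ to a subforest of size at most $81k$ and
\begin{equation}\label{eq:split}
\|v\|_2\le nM,\qquad\|v'\|_\infty\le2\theta M,\qquad\|Gv'\|_2\le2n^2\theta M=\frac{M}{8n^2}.
\end{equation}
If $M=\|Td\|_\infty$, then $\|v\|_2\ge M$. The first inequality of Lemma \ref{lem:iht} thus gives
\begin{equation}\label{eq:inject}
\|Td\|_\infty\le2\|Ad\|_2\qquad\text{for all }d\in\Sigma_{8k}^n.
\end{equation}

All iterates $z_t$ are $7k$-sparse. Suppose that $\|T(x-z_t)\|_\infty\le M_t$ and $M_t\ge10n^2\zeta$. Apply \eqref{eq:split} to $d=x-z_t$. By Lemma \ref{lem:iht},
\[
\|\IHT(y-Az_t)-Td\|_\infty\le\theta nM_t+5\Big(\frac{M_t}{8n^2}+\zeta\Big)+2\theta M_t\le\frac{3M_t}{2n^2}.
\]
After rounding, $\|w-Tx\|_\infty\le2M_t/n^2$. Since $n\ge32$, Theorem \ref{thm:transform}(b) gives
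\[
\|T(x-z_{t+1})\|_\infty\le14M_t/n\le M_{t+1}.
\]
If $M_0\ge10n^2\zeta$, this induction starts, because \eqref{eq:inject} gives $\|Tx\|_\infty\le2\|y\|_2+2\zeta\le M_0$.

Let $t$ be the first index with $M_t<10n^2\zeta$, or $t=b$ if there is none. Then
\[
\|y-Az_t\|_2\le\zeta+n^2M_t.
\]
This follows from the induction when $t\ge1$, and from $\|y\|_2\le M_0$ when $t=0$. The residual of $\hat x$ is no larger, so \eqref{eq:inject} yields
\[
\|T(x-\hat x)\|_\infty\le4\zeta+2n^2\big(10n^2\zeta+2^{-b}M_0\big).
\]
Finally, $(Td)_{\{i\},0}=\theta^{4h^2}d_i$, so $\|d\|_\infty\le(2n)^{16h^2}\|Td\|_\infty$ for every $d$. This proves the error bound.

There are $b$ calls to polynomial-time routines, and it remains to bound the length of their inputs. The routine $\IHT$ increases norms by at most $n^{O(\log n)}$, and $\|T\Fit(w,\delta)\|_\infty\le2\|w\|_\infty$. So the logarithms of the magnitudes of all iterates are polynomially bounded. The rounding of $w$ keeps the bit lengths of the denominators polynomially bounded as well.
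\end{proof}

\begin{corollary}[Stable noise shaping with the optimal order of the exponent]\label{cor:stable}
Fix a rational $\beta\in(1,2)$ and an integer $\lambda\ge1$. Form $\Phi\in\R^{m\times n}$, with $m=p\lambda$, by repeating each row of $\frac{2-\beta}{2n}A$ exactly $\lambda$ times. Quantize $\Phi x$ blockwise by \eqref{eq:beta}. On the event of Theorem \ref{thm:linear}, a polynomial-time decoder achieves
\[
\|x-\hat x\|_2\le n^{CL^2}\Big(\frac{\beta^{-m/p}}{2-\beta}+\sigma_k(x)_1\Big)\qquad\text{for all }x\in B_2^n.
\]
In particular, for $\beta=3/2$ and $m\ge CkL^2\log n$, the error on $\Sigma_k^n\cap B_2^n$ is at most $2^{-cm/k}$.
\end{corollary}
\begin{proof}
We have $\|\Phi x\|_\infty\le2-\beta$, and $\Phi x$ is constant on each block. Since $\sum_{j\le\lambda}\beta^{-j}\ge1/2$, \eqref{eq:telescope} determines every entry of $Ax$ to within $4n\beta^{-\lambda}/(2-\beta)$. Apply Theorem \ref{thm:linear} to these estimates, with $b=\lambda$.
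\end{proof}

\begin{remark}(What is and is not optimal)
Injectivity on $\Sigma_k^n$ requires $2k$ rows, so the number of measurements in Theorem \ref{thm:linear} has the optimal order. Some amplification is unavoidable, because stability with a constant factor requires $\Omega(kL)$ rows \cite[Chapter 11]{FR}. We do not claim that the factor $n^{CL^2}$ is optimal. Exhaustive search with a Gaussian matrix achieves a polynomial factor, and we do not know whether a polynomial-time decoder can.
\end{remark}

\section{The weighted moment transform}\label{sec:transform}
The \emph{load} of a cell $I$ with respect to $x$ is $\ell(I)=|I\cap\supp x|$. We call $I$ \emph{light} if $\ell(I)\le h$ and \emph{heavy} otherwise. Both parts of the next theorem use the same dichotomy. In a light cell, the first $2\ell(I)$ moments control everything else. Heavy cells are few: an $s$-sparse vector has at most $s/h$ pairwise disjoint ones.

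\begin{theorem}\label{thm:transform}
Let $T$ be as in Construction \ref{con:linear}.
\begin{itemize}
\item[(a)] For every $x\in\Sigma_s^n$ there is a subforest $\Omega$ with $|\Omega|\le k+10s$ and
\[
\|(Tx)_{\Omega^c}\|_\infty\le2\theta\|Tx\|_\infty.
\]
\item[(b)] There is a polynomial-time routine that maps $w\in\mathbb Q^N$ and a rational $\delta>0$ to a vector $z=\Fit(w,\delta)\in\Sigma_{7k}^n$ with $\|Tz\|_\infty\le2\|w\|_\infty$. For every $x\in\Sigma_k^n$,
\[
\|Tx-w\|_\infty\le\delta\quad\implies\quad\|T(x-z)\|_\infty\le7n\delta.
\]
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Step (I): The subforest.}
Let $\mathcal V$ consist of the roots and the children of heavy cells. It contains all heavy cells. These have depth less than $h$, and there are at most $s/h$ of them at each depth. Hence $|\mathcal V|\le k+2s$. For $I\in\mathcal V$, put
\[
r(I)=\begin{cases}
\max\{1,2\ell(I)\}&\text{if $I$ is light},\\
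\max\{1,2\ell(I')\}&\text{if $I$ is heavy and has a light sibling $I'$},\\
2h&\text{otherwise}.
\end{cases}
\]
Then $\Omega=\{(I,a):I\in\mathcal V,\ a<r(I)\}$ is a subforest.

The light cells in $\mathcal V$ are disjoint, so the first two cases contribute at most $|\mathcal V|+4s$ indices. The forest of heavy cells has at most $s/h$ leaves. Its number of leaves equals its number of roots plus its number of vertices with two children. The third case therefore occurs at most $2s/h$ times and contributes at most $4s$ indices. Altogether, $|\Omega|\le k+10s$.

Put $M=\|Tx\|_\infty$. If $I$ is light with load $\ell\ge1$, Lemma \ref{lem:lagrange} gives
\[
\omega_I\|x_I\|_1\le(2n)^\ell\,\theta^{1-\ell}M\le\theta^{1-2\ell}M.
\]
Consequently $|(Tx)_{I,a}|\le\theta M$ for $a\ge2\ell$. The same bound holds for all $(J,a)$ with $J\subsetneq I$, since $\omega_J\le\theta^{4h}\omega_I$. Both statements are trivial when $\ell=0$. Every cell outside $\mathcal V$ is strictly contained in a light cell, so only the second case remains. There,
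\[
\mu_a(x_I)=\mu_a(x_{I^+})-\mu_a(x_{I'}),
\]
and hence $|(Tx)_{I,a}|\le\theta^{4h}M+\theta M$ for $a\ge2\ell(I')$. This proves (a).

\medskip\noindent
{\bf Step (II): A local fit.}
For (b), suppose that $x\in\Sigma_k^n$ and $\|Tx-w\|_\infty\le\delta$. For each cell $I$ and each $0\le\ell\le h$, we compute from $w$ a set $Z(I,\ell)\subset I$ with at most $5\ell$ elements.

Set $Z(I,0)=\emptyset$. For $\ell\ge1$, put $\tilde\mu_a=w_{I,a}/(\omega_I\theta^a)$. Find a polynomial $P(\xi)=\sum_{i=0}^\ell c_i\xi^i$ with
\[
\|P\|_1=1\qquad\text{and}\qquad\sum_{i=0}^\ell c_i\,\tilde\mu_{a+i}=0\quad(0\le a<\ell).
\]
One exists, because there are $\ell$ homogeneous equations in $\ell+1$ unknowns. By Lemma \ref{lem:lagrange}, the set
\[
Z_0=\{i\in I:|P(\xi_i)|<(2n)^{-\ell-1}\}
\]
has at most $\ell$ elements. Let $Z_1$ consist of the first $\min\{4\ell,|I|\}$ points of $I$, and put $Z(I,\ell)=Z_0\cup Z_1$.

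We claim that if $\ell=\ell(I)$, then some $z\in\R^{Z(I,\ell)}$ satisfies
\begin{equation}\label{eq:local}
|(Tz-w)_{J,a}|\le2\delta\qquad\text{for all cells }J\subseteq I\text{ and all }a<2h.
\end{equation}
If $\ell=0$ or $|I|\le4\ell$, take $z=x_I$. Otherwise put $\delta'=\delta\,\omega_I^{-1}\theta^{-2\ell}$, so that $|\tilde\mu_a-\mu_a(x_I)|\le\delta'$ for $a<2\ell$. The $\ell$-sparse vector $(x_iP(\xi_i))_{i\in I}$ then has its first $\ell$ moments bounded by $\delta'$. By Lemma \ref{lem:lagrange}, its $\ell_1$ norm is at most $(2n)^\ell\delta'$. Thus $x'=x_{I\setminus Z_0}$ satisfies
\[
\|x'\|_1\le(2n)^{2\ell+1}\delta'\le(2n)^{3\ell}\delta'.
\]
Let $x''\in\R^{Z_1}$ have the same first $4\ell$ moments as $x'$, and put $z=x_{Z_0}+x''$. The first $4\ell$ moments of $x_I-z=x'-x''$ vanish, and
\[
\|x_I-z\|_1\le\big(1+(2n)^{4\ell}\big)\|x'\|_1\le(2n)^{8\ell}\delta'=\delta\,\omega_I^{-1}\theta^{-4\ell}.
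\]
Every index $(I,a)$ with $a\ge4\ell$, and every index $(J,a)$ with $J\subsetneq I$, has weight at most $\omega_I\theta^{4\ell}$. Hence $|(T(x-z))_{J,a}|\le\delta$ for all $J\subseteq I$ and all $a$. This proves the claim.

\medskip\noindent
{\bf Step (III): Choosing the support.}
Call $I$ \emph{resolved} if \eqref{eq:local} has a solution in $\R^{Z(I,\ell)}$ for some $\ell\le h$. Let $\ell^*(I)$ be the least such $\ell$. Linear programming decides whether $I$ is resolved and computes $\ell^*(I)$. By Step (II), every light cell is resolved. So is every cell with $|I|\le4h$, because then $Z(I,h)=I$. Moreover, $\ell^*(I)\le\ell(I)$ for every resolved cell, whether light or heavy.

The maximal resolved cells form a partition $\mathcal P$ of $[n]$. Let $\mathcal U$ be the family of cells whose two children both belong to $\mathcal P$. The members of $\mathcal U$ are disjoint and unresolved. They are therefore heavy and have more than $4h$ points, and $|\mathcal U|\le k/h$. For $U\in\mathcal U$, let $Y_U$ be the first $2h$ points of its left child. Define
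\[
\Lambda=\bigcup_{I\in\mathcal P}Z(I,\ell^*(I))\ \cup\ \bigcup_{U\in\mathcal U}Y_U,\qquad\text{so that }|\Lambda|\le5k+2k.
\]
Let $\Fit(w,\delta)$ be a minimizer of $\|Tz-w\|_\infty$ over $z\in\R^\Lambda$, again found by linear programming. For a general input, $\mathcal P$ may fail to cover $[n]$, or $\Lambda$ may have more than $7k$ elements. In those cases the routine returns $0$. Comparison with $z=0$ shows that always $\|T\Fit(w,\delta)\|_\infty\le2\|w\|_\infty$.

\medskip\noindent
{\bf Step (IV): Joining the local fits.}
For $I\in\mathcal P$, let $z^I\in\R^{Z(I,\ell^*(I))}$ solve \eqref{eq:local}, and put $d^I=x_I-z^I$. Then
\begin{equation}\label{eq:deep}
|(Td^I)_{J,a}|\le3\delta\qquad\text{whenever }j(J)\ge j(I).
\end{equation}
The ancestors of $I$ carry larger weights, so we must cancel the contribution of $d^I$ to their moments.

If $I$ is a root, put $g^I=0$. Otherwise $I^+$ contains some $U\in\mathcal U$: take a smallest cell inside $I^+$ that strictly contains a member of $\mathcal P$. Let $g^I\in\R^{Y_U}$ have the same first $2h$ moments as $d^I$. We bound $(T(d^I-g^I))_{J,a}$ in three cases.
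\begin{itemize}
\item If $j(J)<j(I)$, then $J$ contains $I^+$ or is disjoint from it. The entry vanishes.
\item If $j(J)=j(I)$, then $J$ contains $Y_U$ or is disjoint from it, because $Y_U$ lies in a child of $U$. So $(Tg^I)_{J,a}$ equals $(Td^I)_{I,a}$ or $0$.
\item If $j(J)>j(I)$, then Lemma \ref{lem:lagrange} and \eqref{eq:deep} give
\[
|(Tg^I)_{J,a}|\le\omega_I\theta^{4h}\|g^I\|_1\le\theta^{4h}(2n)^{2h}\cdot3\delta\,\theta^{-2h}\le3\delta.
\]
\end{itemize}
Together with \eqref{eq:deep}, this shows that $\|T(d^I-g^I)\|_\infty\le6\delta$.

The vector $z^*=\sum_{I\in\mathcal P}(z^I+g^I)$ belongs to $\R^\Lambda$, and $x-z^*=\sum_{I\in\mathcal P}(d^I-g^I)$. Hence $\|Tz^*-w\|_\infty\le(6n+1)\delta$. The minimizer does at least as well, so
\[
\|T(x-\Fit(w,\delta))\|_\infty\le(6n+2)\delta\le7n\delta.\qedhere
\]
\end{proof}

\section{Technical Lemmas and Proofs}\label{sec:technical}

\subsection*{Proof of Lemma \ref{lem:expander}}
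Fix a set of $r\le2k$ columns and reveal its $rD$ ones in turn. Each falls in an already occupied row with conditional probability at most $r/W$. By Chernoff's bound, this happens at least $\gamma rD$ times with probability at most
\[
\Big(\frac{er}{\gamma W}\Big)^{\gamma rD}\le\Big(\frac{r}{2ek}\Big)^{\gamma rD}\le\Big(\frac{r}{2ek}\,e^{1-\gamma D}\Big)^r.
\]
Multiplying by $\binom nr\le(en/r)^r$ gives at most $(e^{-5}/2)^r$. The sum over $r\ge1$ is less than $0.01$. \qed

\subsection*{Proof of Lemma \ref{lem:gauss}}
Note that $k\le s\le p\le2k$. There are at most $e^{2kL}$ sets $\Lambda$ of size $s$. In an orthonormal basis of $\Psi\R^\Lambda$, the restriction of $G_0$ is a $p\times s$ standard Gaussian matrix $G'$. By (P1) and a union bound, with probability at least $0.995$ all these matrices have norm at most $K_0\sqrt k$, where $K_0=C\sqrt L\ge1$.

Fix $\Lambda$, a set $J$ of exactly $p-t=s+t$ rows, and $a\in(0,1)$. Take an $(a/K_0)$-net of the unit sphere of $\R^s$ as in (P3). Suppose that the norm bound holds and that $\|(G'v)_J\|_2<a\sqrt k$ for some unit vector $v$. Then some net point $v'$ has $\|(G'v')_J\|_2\le2a\sqrt{s+t}$. For a given $v'$, this has probability at most $(4a)^{s+t}$ by (P2). A union bound over $\Lambda$, $J$ and $v'$ gives the failure probability
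\[
e^{2kL}\,2^p\cdot2s\,(3K_0/a)^{s-1}(4a)^{s+t}\le e^{CkL}a^{t+1}\le e^{CkL}a^{\gamma k}.
\]
This is at most $0.005$ for $a=e^{-(C+6)L/\gamma}$. The assumption on $\Psi$ changes the two bounds by at most a factor $2$, which we absorb into $C_1$. \qed

\subsection*{Proof of Lemma \ref{lem:iht}}
A subforest of size at most $r$ is described by a search that records one bit for each root and one bit for each child of an included vertex. So there are at most $2^{k+3r}$ such subforests. By (P4) and a union bound, with probability at least $0.99$ the column submatrices of $G$ satisfy
\[
\|G_\Omega^TG_\Omega-I\|\le1/4\qquad\text{for all subforests with }|\Omega|\le243k.
\]
This gives the first inequality.

Let $H(u)$ be a closest vector to $u$ among those supported on a subforest of size at most $81k$. It is computed in polynomial time by dynamic programming. Working upward from the leaves, one stores for each vertex and each size the largest squared mass of a subtree of that size rooted there. One then distributes the total size among the roots in the same way. Set
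\[
v_0=0,\qquad u_i=v_i+G^T(f-Gv_i),\qquad v_{i+1}=H(u_i).
\]
Let $\Omega$ be the union of the three subforests supporting $v$, $v_i$ and $v_{i+1}$. It is again a subforest. By the choice of $v_{i+1}$, we have $\|v_{i+1}-(u_i)_\Omega\|_2\le\|v-(u_i)_\Omega\|_2$. Therefore
\begin{align*}
\|v_{i+1}-v\|_2&\le2\,\big\|(I-G_\Omega^TG_\Omega)(v_i-v)+G_\Omega^T(f-Gv)\big\|_2\\
&\le\tfrac12\|v_i-v\|_2+\sqrt5\,\|f-Gv\|_2.
\end{align*}
Since $2\sqrt5<5$, we may take $\IHT(f)=v_i$ with $i=\lceil\log_2(1/\theta)\rceil$. There are $O(\log n)$ steps and $\|G\|\le n$. So the bit lengths remain polynomial, and $\|\IHT(f)\|_2\le n^{O(\log n)}\|f\|_2$ for every $f$. \qed

\end{document}
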